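\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repmain}{Theorem \ref{Main}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\parens}[1]{\left(#1\right)}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\High}{\overline{L}}

\title{A short proof of the Kierstead--Rabern bound on the number of edges in AT-irreducible graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every $K_k$-free AT-irreducible graph with $n$ vertices and minimum degree $k-1\ge4$ has at least $\frac12\parens{k-1+\frac{2(k-3)}{k^2+3k-8}}n$ edges. This implies the main theorem of Kierstead and Rabern \cite{KR} and also its sharpening by Cranston and Rabern \cite{CR}. Their reducibility lemmas are replaced by one computation in the graph polynomial and one application of Hall's theorem. A single argument covers all $k\ge5$.
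\end{abstract}

\section{Introduction}
A graph is \emph{$k$-critical} if it is minimal among the graphs with no proper $(k-1)$-coloring. Write $\card{G}$ and $\size{G}$ for the numbers of vertices and edges of a finite simple graph $G$, and put
\[g_k(n,c):=\parens{k-1+\frac{k-3}{(k-c)(k-1)+k-3}}n.\]
In 1963, Gallai \cite{Gallai} proved that $2\size{G}\ge g_k(\card{G},0)$ whenever $k\ge4$ and $G\ne K_k$ is $k$-critical. Krivelevich \cite{Kriv} and Kostochka and Stiebitz \cite{KS} obtained larger values of $c$, and Kostochka and Yancey \cite{KY} found the asymptotically sharp bound. The first improvement on Gallai's bound for list coloring also appears in \cite{KS}. Kierstead and Rabern \cite{KR} went further, and reached online list coloring as well, by working with the orientations of Alon and Tarsi \cite{AT}.

Call a spanning subgraph of a digraph $D$ \emph{Eulerian} if in-degree equals out-degree at each of its vertices. Let $EE(D)$ and $EO(D)$ count the Eulerian subgraphs with an even and an odd number of edges, respectively. A graph $H$ is \emph{$f$-AT} if some orientation $D$ of $H$ satisfies $EE(D)\ne EO(D)$ and $d_D^+(v)<f(v)$ for every vertex $v$.

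\begin{defn}
A graph $G$ is \emph{AT-irreducible} if no nonempty induced subgraph $H$ is $f_H$-AT, where $f_H(v):=\delta(G)+d_H(v)-d_G(v)$.
\end{defn}

\begin{thm}[Kierstead and Rabern \cite{KR}]\label{KRTheorem}
Let $G$ be AT-irreducible, with minimum degree $\delta\ge4$ and $\omega(G)\le\delta$, and put $\alpha:=\frac12-\frac1{\delta(\delta-1)}$. Then $2\size{G}\ge g_{\delta+1}(\card{G},c)$, with $c=(\delta-2)\alpha$ for $\delta\ge6$ and $c=(\delta-3)\alpha$ for $\delta\in\{4,5\}$.
\end{thm}

Most of the work in \cite{KR} goes into reducibility lemmas. The principal one sorts the components induced by the vertices of degree $\delta$ into five types and then orients an auxiliary graph subject to incidence preferences; a second version is needed for $\delta\in\{4,5\}$. The counting that follows rests on inequalities from \cite{KS}. Cranston and Rabern \cite{CR} and Rabern \cite{R2} simplified the counting and improved the bound, but both quote the reducibility lemmas of \cite{KR}. Rabern's short kernel argument \cite{R1} avoids these lemmas, as do the potential arguments of Bradshaw, Choi, Kostochka and Xu \cite{BCKX} and of Bradshaw \cite{B}. Those results, however, concern list, online list or correspondence coloring, and do not give Theorem \ref{KRTheorem}.

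We prove the following. Since $\alpha<\frac12$ and $g_k(n,c)$ increases with $c$ for $c\le k$, it contains Theorem \ref{KRTheorem}.

\begin{repmain}
Let $G$ be AT-irreducible, with minimum degree $\delta\ge4$ and $\omega(G)\le\delta$. Then
\[2\size{G}\ge g_{\delta+1}\parens{\card{G},\tfrac{\delta-1}2}=\parens{\delta+\frac{2\delta-4}{\delta^2+5\delta-4}}\card{G}.\]
\end{repmain}

The simplification comes from a change of unit. Instead of whole components of the subgraph induced by the vertices of degree $\delta$, we use the components of the part covered by copies of $K_\delta$. Each of these is a tree of cliques, and any two of its outgoing edges with different outer ends can be used for a reduction, wherever in the tree they start. Thus there is no need to distinguish block structures, and Hall's theorem can choose the edges. The only other result quoted in the proof is Rubin's block lemma, which already underlies Gallai's bound in this setting.

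A graph is \emph{$k$-AT-critical} if it is not $(k-1)$-AT while all its proper induced subgraphs are. Section \ref{Corollaries} applies the theorem to these and other critical graphs. It also treats $k=4$, where Rabern \cite{R1} asked for any improvement on Gallai's bound. Table \ref{Table} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & Gallai's bound & KR \cite{KR} & CR \cite{CR} & Here\\
\hline
4 & 3.0769 & --- & --- & \textbf{3.0909}\\
5 & 4.0909 & 4.0984 & 4.1000 & \textbf{4.1250}\\
6 & 5.0909 & 5.1053 & 5.1076 & \textbf{5.1304}\\
7 & 6.0870 & 6.1149 & 6.1192 & \textbf{6.1290}\\
8 & 7.0820 & 7.1128 & 7.1167 & \textbf{7.1250}\\
10 & 9.0722 & 9.1055 & 9.1088 & \textbf{9.1148}\\
20 & 19.0428 & 19.0719 & 19.0733 & \textbf{19.0752}\\
\hline
\end{tabular}
\caption{Lower bounds on the average degree of a $k$-AT-critical graph other than $K_k$.}
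\label{Table}
\end{table}

\section{Low vertices form Gallai trees}\label{Low}
In this section and the next, $G$ is AT-irreducible with minimum degree $\delta\ge3$ and $\omega(G)\le\delta$. Let $L$ be the set of \emph{low} vertices, those of degree $\delta$, and let $Y$ be the set of vertices of degree $\delta+1$. For disjoint vertex sets $A$ and $B$, let $\size{A,B}$ be the number of edges between them, and let $\comp(A)$ be the number of components of $G[A]$.

We start with two known facts. The \emph{graph polynomial} of a graph $H$, defined up to sign, is $P_H:=\prod_{uv\in E(H)}(x_u-x_v)$. By a monomial of $P_H$ we mean one with nonzero coefficient. The first fact is the correspondence of Alon and Tarsi \cite{AT}.

\begin{lem}\label{Monomial}
If $H$ is a nonempty induced subgraph of $G$, then no monomial of $P_H$ is divisible by $\prod_{v\in V(H)}x_v^{d_G(v)-\delta+1}$.
\end{lem}
\begin{proof}
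A term in the expansion of $P_H$ picks one end of each edge. Taking these ends as heads gives an orientation $D$, and the term is $\pm\prod_v x_v^{d^-_D(v)}$. The orientations with the same in-degrees as $D$ are those obtained by reversing an Eulerian subgraph, and each reversed edge changes the sign. So this monomial has coefficient $\pm(EE(D)-EO(D))$. Finally, $d^-_D(v)\ge d_G(v)-\delta+1$ is equivalent to $d_D^+(v)<f_H(v)$.
\end{proof}

A \emph{Gallai tree} is a connected graph whose blocks are complete graphs and odd cycles. The second fact and its proof are due to Hladk\'y, Kr\'al' and Schauz \cite{HKS}.

\begin{lem}\label{GallaiForest}
Each component of $G[L]$ is a Gallai tree.
\end{lem}
\begin{proof}
Rubin's block lemma \cite{ERT} says that if a $2$-connected graph is neither complete nor an odd cycle, then one of its induced subgraphs is an even cycle with at most one chord. Suppose $G[L]$ has such an induced subgraph $H$. Direct the cycle cyclically and the chord, if any, either way. All in-degrees are positive. The edgeless subgraph and the cycle are even Eulerian subgraphs, and there is at most one other Eulerian subgraph. Hence $H$ is $f_H$-AT, a contradiction.
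\end{proof}

Call a copy of $K_\delta$ in $G[L]$ a \emph{big clique}. By Lemma \ref{GallaiForest} and $\omega(G)\le\delta$, each big clique is a block of $G[L]$. Each of its vertices lies on exactly one further edge of $G$, and if that edge belongs to $G[L]$, it is a bridge of $G[L]$. In particular, big cliques are disjoint.

Let $W$ be the set of vertices in big cliques, and call the components of $G[W]$ \emph{clusters}. A cluster $T$ consists of some number $t$ of big cliques joined by $t-1$ pairwise disjoint bridges. The vertices on none of these bridges are the \emph{ports} of $T$. Their number is
\begin{equation}\label{Ports}
(\delta-2)t+2=\parens{1-\tfrac2\delta}\card{T}+2.
\end{equation}
A port has exactly one neighbor outside $W$, and the other vertices of $W$ have none.

\section{Reducing clusters}
Here is our reducible configuration. When two marked ports share a big clique, the cancellation below is a polynomial form of the parity argument in \cite[Lemma 3.1]{KR}, which builds on \cite{KS}. We need it for two arbitrary ports of a cluster. The passage from an edge to a path of odd length resembles the Stretching Lemma of \cite{CRBeyond}.

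\begin{lem}\label{Reduce}
Let $Y'\subseteq Y$, let $\T$ be a nonempty set of clusters, and put $X:=\bigcup_{T\in\T}V(T)$. In each $T\in\T$, let two ports $a_T,b_T$ with $N(a_T)\cap Y'\ne N(b_T)\cap Y'$ be marked. Then some $y\in Y'$ has at most one unmarked neighbor in $X$.
\end{lem}
\begin{proof}
Put $H:=G[X\cup Y']$. In each $T\in\T$ take a shortest path from $a_T$ to $b_T$, and let $Q$ be the set of vertices on these paths. Viewing $P_H$ as a polynomial in the variables indexed by $Q$, we compute the coefficient of $\prod_{v\in Q}x_v$. For $v\in Q$, put
\[M_v:=\prod_{w\in N_H(v)\setminus Q}x_w\qquad\text{and}\qquad s_v:=\sum_{w\in N_H(v)\setminus Q}x_w^{-1}.\]

Let $v_1\cdots v_r$ be the path in $T$. It is induced, and its edges alternate between edges of big cliques and bridges, beginning and ending with the former. So $r$ is even, and $v_{2j-1}$ and $v_{2j}$ have the same neighbors in $X\setminus Q$, namely the rest of their big clique. Only $v_1$ and $v_r$ can have neighbors in $Y'$. Therefore
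\[\ell_T:=s_{v_1}-s_{v_2}+\dots-s_{v_r}=\sum_{y\in N(a_T)\cap Y'}x_y^{-1}-\sum_{y\in N(b_T)\cap Y'}x_y^{-1}\ne0.\]
Up to sign, the edges of $H$ meeting this path contribute to $P_H$ the factor
\[\prod_{i=1}^{r-1}(x_{v_i}-x_{v_{i+1}})\cdot\prod_{i=1}^rM_{v_i}\parens{1-s_{v_i}x_{v_i}+\cdots},\]
where the dots stand for higher powers of $x_{v_i}$. The first product is homogeneous of degree $r-1$, and $\prod_{j\ne i}x_{v_j}$ has coefficient $(-1)^{r-i}$ in it. So $x_{v_1}\cdots x_{v_r}$ has coefficient $\ell_T\prod_iM_{v_i}$ in the whole factor. No edge joins two different paths, and hence the coefficient of $\prod_{v\in Q}x_v$ in $P_H$ is
\begin{equation}\label{Coefficient}
\pm P_{H-Q}\prod_{v\in Q}M_v\prod_{T\in\T}\ell_T.
\end{equation}

List the vertices of $X\setminus Q$ by nondecreasing distance from $Q$ in $G[X]$, followed by those of $Y'$. Order monomials with integer exponents lexicographically, giving later vertices priority. The leading monomial of \eqref{Coefficient} is the product of the leading monomials of its factors, all of which are nonzero. In the leading monomial of $P_{H-Q}\prod_vM_v$, the exponent of $x_w$ counts the neighbors of $w$ that lie in $Q$ or precede $w$. This is at least $1$ for $w\in X\setminus Q$, and at least $\card{N(w)\cap X}$ for $w\in Y'$. Each $\ell_T$ then subtracts $1$ from the exponent of a single $x_y$, where $y\in Y'$ is adjacent to a marked port of $T$.

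Thus $P_H$ has a monomial in which every vertex of $X$ has positive exponent, and the exponent of each $y\in Y'$ is at least its number of unmarked neighbors in $X$. By Lemma \ref{Monomial}, these numbers cannot all be $2$ or more.
\end{proof}

Next we show that suitable marks exist as soon as there are many edges between $W$ and $Y$. Passing to a minimal dense subgraph in order to share out its edges is a standard device; compare \cite{Kernel}.

\begin{lem}\label{FewEdges}
If $\delta\ge4$, then $\size{W,Y}\le2\card{Y}+\comp(W)+2\comp(L)$.
\end{lem}
\begin{proof}
First, each $y\in Y$ has at most two neighbors in each cluster $T$. Indeed, some port of $T$ is not adjacent to $y$: if $T$ is one big clique, this follows from $\omega(G)\le\delta$, and otherwise $T$ has at least $2\delta-2>d_G(y)$ ports. If $y$ had three neighbors in $T$, then marking this port and one of the three would contradict Lemma \ref{Reduce} with $Y'=\{y\}$ and $\T=\{T\}$.

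Form a bipartite multigraph $F$ from the edges between $W$ and $Y$ by shrinking each cluster to a vertex; its parts are $Y$ and the set of all clusters. Call a cluster \emph{closed} if each of its ports has a neighbor in $Y$, and \emph{open} otherwise. Put $h(y):=2$ for $y\in Y$, $h(T):=1$ for open $T$, and $h(T):=3$ for closed $T$, and extend $h$ additively to sets. Closed clusters are components of $G[L]$, so it suffices to prove $\size{F}\le h(V(F))$.

Suppose this fails, and take a minimal $Z\subseteq V(F)$ with $\size{F[Z]}>h(Z)$. Then $F[Z]$ has an edge, so $Z$ contains a cluster. For nonempty $A\subseteq Z$, the number of edges of $F[Z]$ meeting $A$ is
\[\size{F[Z]}-\size{F[Z\setminus A]}>h(Z)-h(Z\setminus A)=h(A).\]
By Hall's theorem, we can assign to each $z\in Z$ a set of $h(z)$ incident edges of $F[Z]$ so that no edge is assigned twice.

In each open cluster of $Z$, mark the port on its assigned edge and a port with no neighbor in $Y$. For each closed cluster of $Z$, two of its three assigned edges have different ends in $Y$, by the first paragraph; mark their ports. Since a port lies on at most one edge to $Y$, the two edges assigned to any $y\in Y\cap Z$ end at two unmarked ports. This contradicts Lemma \ref{Reduce}, applied to $Y\cap Z$ and the clusters in $Z$.
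\end{proof}

\section{Main theorem: counting the edges that leave $L$}
It remains to account for the low vertices outside $W$. The estimate we need follows from \cite[Lemma 3.1]{CR}, which is proved there by induction. We give a direct proof.

\begin{lem}\label{Sparse}
Let $\delta\ge4$. If $T$ is a Gallai tree with $\Delta(T)\le\delta$ and $\omega(T)<\delta$, then $2\size{T}+3\le\parens{\delta-2+\frac4\delta}\card{T}$.
\end{lem}
\begin{proof}
Choose a root vertex and give it charge $3$. The \emph{top} of a block is its vertex nearest the root. Let each block $B$ with an edge divide charge $2\size{B}$ equally among its vertices other than the top. The total charge is $2\size{T}+3$. Each nonroot vertex gets exactly one share, and this is $\card{B}$ if $B$ is complete and at most $3$ if $B$ is a cycle. When $\delta=4$, all charges are at most $3$ and we are done.

Let $\delta\ge5$. A vertex in no $K_{\delta-1}$ block has charge at most $\delta-2$. A vertex in a $K_{\delta-1}$ block has at most two neighbors outside it, so its other blocks are edges or cycles. Hence the $K_{\delta-1}$ blocks are disjoint, and the top of each has charge at most $3$. The average charge on such a block is therefore at most $\delta-2+\frac3{\delta-1}\le\delta-2+\frac4\delta$.
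\end{proof}

We finish with Gallai's double count. As in \cite{CR}, the edges leaving big cliques get extra weight.

\begin{thm}\label{Main}
Let $G$ be AT-irreducible, with minimum degree $\delta\ge4$ and $\omega(G)\le\delta$. Then
\[2\size{G}\ge g_{\delta+1}\parens{\card{G},\tfrac{\delta-1}2}=\parens{\delta+\frac{2\delta-4}{\delta^2+5\delta-4}}\card{G}.\]
\end{thm}
\begin{proof}
Keep the notation of Section \ref{Low}, and put $U:=L\setminus W$, $\High:=V(G)\setminus L$, $b:=\size{W,U}$ and
\[S:=2\size{G}-\delta\card{G}=\sum_{v\in\High}(d_G(v)-\delta).\]
Summing \eqref{Ports} over the clusters, and Lemma \ref{Sparse} over the components of $G[U]$, gives
\begin{align}
\size{W,\High}+b&=\parens{1-\tfrac2\delta}\card{W}+2\comp(W),\label{WCount}\\
\size{U,\High}+b=\delta\card{U}-2\size{G[U]}&\ge\parens{2-\tfrac4\delta}\card{U}+3\comp(U).\label{UCount}
\end{align}
The edges between $W$ and $U$ are bridges of $G[L]$, so $b=\comp(W)+\comp(U)-\comp(L)$. Thus twice \eqref{WCount} plus \eqref{UCount} reads
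\[2\size{W,\High}+\size{U,\High}\ge\parens{2-\tfrac4\delta}\card{L}+\comp(W)+3\comp(L).\]

Now count the left side from $\High$. A vertex of degree $\delta+e$ with $e\ge2$ contributes at most $2(\delta+e)\le(\delta+3)e$. The vertices of $Y$ together contribute at most $(\delta+1)\card{Y}+\size{W,Y}$. So Lemma \ref{FewEdges} gives
\[2\size{W,\High}+\size{U,\High}\le(\delta+3)S+\comp(W)+2\comp(L).\]
Comparing the two bounds and using $\card{L}\ge\card{G}-S$, we get $\parens{2-\frac4\delta}(\card{G}-S)\le(\delta+3)S$. This rearranges to $S\ge\frac{2\delta-4}{\delta^2+5\delta-4}\card{G}$.
\end{proof}

\section{Corollaries: bounds for critical graphs}\label{Corollaries}
Call $G$ \emph{$k$-list-critical} if there are lists of size $k-1$ from which every proper induced subgraph of $G$ can be colored but $G$ cannot. Call $G$ \emph{online $k$-list-critical} if every proper induced subgraph is online $(k-1)$-choosable (paintable, in the language of \cite{S1}) but $G$ is not. The deduction of the next corollary is that of \cite[Sections 2 and 5]{KR}.

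\begin{cor}\label{Critical}
Let $k\ge5$. If $G\ne K_k$ is $k$-AT-critical, $k$-list-critical or online $k$-list-critical, then $2\size{G}\ge\parens{k-1+\frac{2(k-3)}{k^2+3k-8}}\card{G}$.
\end{cor}
\begin{proof}
Suppose a nonempty induced subgraph $H$ is $f$-AT, where $f(v):=k-1+d_H(v)-d_G(v)$. In the AT case, combine the orientations of $H$ and $G-H$ and direct all other edges out of $H$. These edges lie on no directed cycle, so the two values of $EE-EO$ multiply and $G$ is $(k-1)$-AT. In the list case, $H$ is $f$-choosable \cite{AT}, so a coloring of $G-H$ from the lists extends to $G$. In the online case, $H$ is online $f$-choosable \cite{S2}, and the strategies for $G-H$ and $H$ combine to make $G$ online $(k-1)$-choosable \cite{S1}. Each case is a contradiction.

Taking $\card{H}=1$ shows that $\delta(G)\ge k-1$. The bound is trivial if $\delta(G)\ge k$. Otherwise we have just shown that $G$ is AT-irreducible. Criticality gives $K_k\not\subseteq G$, so Theorem \ref{Main} applies.
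\end{proof}

For online list coloring this improves Rabern's bounds \cite{R1,R2} when $k\in\{5,6\}$, while his are better for $k\ge7$. For ordinary list coloring, stronger bounds are known \cite{BCKX,B}. With different weights, the count also works for $k=4$.

\begin{cor}
If $G\ne K_4$ is $4$-AT-critical, then $2\size{G}\ge\parens{3+\frac1{11}}\card{G}$.
\end{cor}
\begin{proof}
As in Corollary \ref{Critical}, we may assume that $G$ is AT-irreducible with $\delta=3$ and $\omega(G)\le3$. By criticality, $G$ is connected. The proof of Lemma \ref{FewEdges} used $\delta\ge4$ only to find a port of $T$ not adjacent to $y$. By \eqref{Ports}, such a port still exists unless $T$ consists of two triangles and $y$ is adjacent to all four ports. In that case $G$ has $7$ vertices and $11$ edges, and the bound holds. So we may use the conclusion of Lemma \ref{FewEdges}.

Use the notation of the proof of Theorem \ref{Main}. If a component $T$ of $G[U]$ has $m$ cycles, then they are disjoint and have length at least $5$. So $\card{T}\ge4m+1$ and $3\card{T}-2\size{T}=\card{T}+2-2m\ge\frac12(\card{T}+5)$. In place of \eqref{UCount} we get $2\size{U,\High}+2b\ge\card{U}+5\comp(U)$. Adding three times \eqref{WCount} gives
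\[3\size{W,\High}+2\size{U,\High}\ge\card{L}+\comp(W)+5\comp(L).\]
A vertex of degree $3+e$ with $e\ge2$ contributes at most $3(3+e)\le10e$ to the left side, and $Y$ contributes at most $8\card{Y}+\size{W,Y}\le10\card{Y}+\comp(W)+2\comp(L)$. Hence $\card{L}\le10S$, and so $\card{G}\le11S$.
\end{proof}

\end{document}
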